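\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Normal coding conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ta}{\tilde{\mathbf{a}}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Normal codings and dimension]{Normal codings of every interior point and the dimension of self-similar measures}
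\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 11K16, 11K55}

\begin{abstract}
Let $X$ be the attractor of the maps $S_i(x)=\lambda x+(1-\lambda)p_i$, where $F=\{p_0,\ldots,p_n\}\subset\R^d$. Baker and Kong conjectured that, for all $\lambda$ close to $1$, every interior point of $X$ has a normal coding. We prove this for every $F\subset\R$ which is not an affine image of a set of algebraic numbers, and for almost every set of at least $d+2$ points in $\R^d$. For an arbitrary $F\subset\R$ we show that the conjecture is equivalent to the natural self-similar measure having dimension one for all $\lambda$ close to $1$. For two maps it is therefore equivalent to a well known open problem on Bernoulli convolutions. We also settle the three other conjectures of Baker and Kong, proving one and disproving two, and we extend their theorems to unequal contraction ratios. The main tools are a coupling argument in the spirit of Marton and a theorem of Pisot.
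\end{abstract}

\keywords{Normal numbers, self-similar sets, Bernoulli convolutions.}
\maketitle

\section{Introduction}

Fix a set $F=\{p_0,\ldots,p_n\}\subset\R^d$ which lies in no affine hyperplane, and let $\D:=\{0,\ldots,n\}$. Given ratios $\lambda_i\in(0,1)$, consider the iterated function system $\Phi$ formed by the maps
$$S_i(x)=\lambda_ix+(1-\lambda_i)p_i,\qquad i\in\D.$$
Its attractor $X$ is the image of $\D^{\N}$ under
$$\pi(\a):=\lim_{j\to\infty}(S_{a_1}\circ\cdots\circ S_{a_j})(0),$$
and the elements of $\pi^{-1}(x)$ are the \emph{codings} of $x$. If all $\lambda_i$ equal one number $\lambda$, then $\Phi$ is \emph{homogeneous}. In this case we write $\nu_\lambda=\nu_{F,\lambda}$ for the image under $\pi$ of the uniform Bernoulli measure. When $F=\{0,1\}$, codings are expansions in base $1/\lambda$ and $\nu_\lambda$ is the Bernoulli convolution, up to scaling.

As the ratios approach $1$, the set $X$ becomes the convex hull of $F$ and each interior point acquires a great many codings. One would like to know whether some of them must look random. A sequence is \emph{universal} if it contains every finite word. It is \emph{$k$-simply normal} if every word of length $k$ has frequency $(n+1)^{-k}$ in it, and \emph{normal} if this holds for all $k$. We denote by $X_{uni}$, $X_k$ and $X_{nor}$ the sets of points with a coding of the respective type.

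For homogeneous $\Phi$, Baker and Kong \cite{BK} showed that $X_{uni}=\inte(X)$ when $\lambda>1-\delta_{uni}(F)$, and that $X_k=\inte(X)$ when $\lambda>1-\delta_k(F)$. Their $\delta_k(F)$ tends to zero at least exponentially fast in $k$. They asked for a single system with $X_{nor}=\inte(X)$, and proposed the following.

\begin{conjecture}[\cite{BK}]
Given $F$, the homogeneous system satisfies $X_{nor}=\inte(X)$ for all $\lambda$ sufficiently close to $1$.
\end{conjecture}

We show that this statement about every point is governed by the dimension of $\nu_\lambda$, which on its face only concerns typical points. Our main results are the next three theorems. Throughout we put
$$\lambda_*:=1-\frac{1}{4000d^2}.$$

\begin{theorem}\label{main}
Let $\Phi$ be homogeneous with $\lambda\geq\lambda_*$, and suppose that $\dim\nu_{\lambda^3}=d$. Then $X_{nor}=\inte(X)$. Moreover, every $x\in\inte(X)$ satisfies
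\begin{equation}\label{local}
\limsup_{r\to0}\frac{\log\nu_\lambda(B(x,r))}{\log r}\leq d.
\end{equation}
\end{theorem}

\begin{theorem}\label{equivalence}
For any $F\subset\R$ the following statements about the homogeneous system are equivalent.
\begin{enumerate}
\item The normal coding conjecture holds for $F$.
\item For all $\lambda$ sufficiently close to $1$, each of the sets $X_1,X_2,\ldots$ has positive Lebesgue measure.
\item For all $\lambda$ sufficiently close to $1$ we have $\dim\nu_\lambda=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unconditional}
The normal coding conjecture holds in the following cases.
\begin{enumerate}
\item For every $F\subset\R$ which is not an affine image of a set of algebraic numbers.
\item For Lebesgue almost every $(p_0,\ldots,p_n)\in(\R^d)^{n+1}$, whenever $n\geq d+1$.
\end{enumerate}
\end{theorem}

We stress that Theorem \ref{unconditional} has no exceptional values of $\lambda$ near $1$. On the line it leaves only countably many $F$ up to affine equivalence. We do not prove the conjecture for these, and Theorem \ref{equivalence} identifies the obstacle. For $F=\{0,1\}$, statement (3) says that all Bernoulli convolutions with parameter near $1$ have full dimension. By work of Hochman \cite{Hoc}, Breuillard and Varj\'u \cite{BV}, and Varj\'u \cite{Var}, this would follow from Lehmer's conjecture. To our knowledge it is open.

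Baker and Kong made three further conjectures: that the threshold for universal codings depends only on $d$, that the threshold for $k$-simply normal codings depends only on $k$ and $d$, and that the threshold for normal codings depends only on $d$. They also expected their theorems to survive without homogeneity. The following results confirm the first conjecture and this expectation, and refute the other two conjectures.

\begin{theorem}\label{universal}
If $\lambda_i\geq\lambda_*$ for all $i$, then $X_{uni}=\inte(X)$. There is $\delta=\delta(k,n,d)>0$ such that $X_k=\inte(X)$ whenever $\lambda_i>1-\delta$ for all $i$.
\end{theorem}

\begin{theorem}\label{counter}
Let $d\geq2$ and $\lambda\in[d/(d+1),1)$. There exists $F\subset\R^d$ such that, for the homogeneous system with ratio $\lambda$, the set $X$ has non-empty interior and every $X_k$ is Lebesgue null.
\end{theorem}

Besides \cite{BK}, the closest earlier work is as follows. Sidorov \cite{Sid} observed that almost every point has a normal expansion when the Bernoulli convolution is absolutely continuous. Simply normal expansions of every interior point were constructed in \cite{Bak2,BK2}. Universal expansions go back to Erd\H{o}s and Komornik \cite{EK}. Lower bounds at every interior point for the number of expansions, and so for the mass of small balls, appear in \cite{Bak1,FS}. The exponent $d$ in \eqref{local} cannot be lowered, since $\nu_\lambda(B(x,r))=O(r^d)$ at Lebesgue almost every $x$.

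The method of \cite{BK} is to find a subsystem of perfectly balanced words whose attractor has interior. As $k$ grows these words become long and contract too strongly. We begin instead with a random sequence and divide its positions into residue classes, a device used in \cite{EK}. If the sum over one class has full dimension, then altering a small proportion of the digits in other classes makes the combined sum \emph{exactly} uniform on a cube. This step adapts Marton's coupling proof of the blowing-up lemma \cite{Mar}. A sum of two independent uniform vectors can be conditioned to hit any point of an open set. The conditioning could distort the joint statistics of the digits, and we rule this out using the Fourier decay of one more class. Shmerkin \cite{Shm} combined a factor of full dimension with a factor of power Fourier decay. Here no rate of decay is needed, which is why every $\lambda$ can be treated.

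Section \ref{prelim} collects notation and known results. Section \ref{metric} contains two dimension estimates. In Section \ref{uni} we show that the orbit of any interior point is dense, and in Section \ref{normal} we carry out the argument sketched above. The theorems are deduced in Section \ref{proofs}. We finish with examples and questions in Section \ref{final}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}
We use the maximum norm $|\cdot|$ on $\R^d$, and write $\|t\|$ for the distance from $t\in\R$ to $\Z$. The diameter of $X$ is $\Delta$. For a word $w=w_1\cdots w_N$ put $|w|:=N$, $S_w:=S_{w_1}\circ\cdots\circ S_{w_N}$ and $T_w:=S_w^{-1}$. Thus $x$ has a coding beginning with $w$ if and only if $T_w(x)\in X$. Define
$$\disc_k(w):=\sum_{v\in\D^k}\left|\frac{\#\{\text{occurrences of $v$ in $w$}\}}{|w|}-\frac1{(n+1)^k}\right|.$$
Changing one digit of $w$ changes $\disc_k(w)$ by at most $2k/|w|$. For $l\leq k$ we have $\disc_l(w)\leq\disc_k(w)+k/|w|$.

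For homogeneous $\Phi$ and $J\subset\N$ let
$$\pi_J(\a):=(1-\lambda)\sum_{j\in J}\lambda^{j-1}p_{a_j},$$
so that $\pi=\pi_{\N}$. Let $H_k$ be the Shannon entropy of $S_w(0)$ when $w$ is uniform in $\D^k$. This sequence is subadditive, and $h:=\lim H_k/k=\inf H_k/k$ is the Garsia entropy of $\Phi$.

\subsection{Preliminaries}

\subsubsection{Convex attractors}
If every $\lambda_i\geq d/(d+1)$, then $X=\conv(F)$; see \cite[Section 2]{BK}. Indeed, by Carath\'eodory's theorem any $x\in\conv(F)$ is a convex combination in which some $p_i$ has weight at least $1/(d+1)$, and then $T_i(x)\in\conv(F)$. We will often use the fact that any non-empty open subset of $X$ contains a set $S_v(X)$.

\subsubsection{Entropy and dimension}
For a bounded random vector $Y\in\R^d$, let $H(Y;r)$ be the entropy of the cube of the $r$-grid containing $Y$. We call $Y$ \emph{full} if $H(Y;r)/\log(1/r)\to d$ as $r\to0$. Each of the following operations decreases $H(Y;r)$ by at most a constant, and so preserves fullness: applying an invertible affine map, adding a vector which takes finitely many values, and adding an independent bounded vector.

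Self-similar measures are exact dimensional \cite{FH}. So if $Y$ has a self-similar law $\nu$, then $H(Y;r)/\log(1/r)\to\dim\nu$. We need the following two theorems. The first was recently proved by Kittle and Kogler \cite{KK} and, independently, by OpenAI \cite{OAI}. For Bernoulli convolutions it follows from \cite{Hoc,Var}. It is not used in the proof of Theorem \ref{main}.

\begin{theorem}[\cite{KK,OAI}]\label{overlaps}
If $d=1$ and $\Phi$ is homogeneous, then $\dim\nu_\lambda=\min\{1,h/\log(1/\lambda)\}$.
\end{theorem}

\begin{theorem}[Projection theorem, see \cite{HK}]\label{projection}
Let $\mu$ be a compactly supported exact dimensional measure on $\R^n$ with $\dim\mu\geq d$. Then $L\mu$ has dimension $d$ for almost every linear map $L:\R^n\to\R^d$.
\end{theorem}

\subsubsection{Pisot numbers}
Pisot proved that if $q>1$, $u\neq0$ and $\sum_{j\geq0}\|uq^j\|^2<\infty$, then $q$ is a Pisot number; see \cite{Sal}. Siegel \cite{Sie} proved that the smallest Pisot number is $1.3247\ldots$. The next lemma is Salem's argument from \cite{Sal}.

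\begin{lemma}\label{salem}
If $1<1/\rho<1.32$, then $\sum_{j\geq0}\|t\rho^j\|^2\to\infty$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Suppose the sum is at most $C$ along a sequence $t_l\to\infty$. Write $t_l=u_l\rho^{-N_l}$ with $u_l\in[1,1/\rho]$, and pass to a subsequence along which $u_l\to u$. Then $\sum_{j\geq0}\|u\rho^{-j}\|^2\leq C$, contradicting the theorems of Pisot and Siegel.
\end{proof}

\begin{theorem}[Feng \cite{Feng}]\label{feng}
If $q>1$ and $q^2<1.32$, then the gaps between consecutive elements of $Z(q):=\{\sum_{j=0}^Nc_jq^j:N\in\N,\ c_j\in\{0,1\}\}$ tend to zero.
\end{theorem}

\section{Metric properties of $X_k$ and $\nu_\lambda$}\label{metric}

In this section $\Phi$ is homogeneous, and we allow repetitions among the $p_i$. The first lemma is a version of Garsia's counting argument \cite{Gar}.

\begin{lemma}\label{upper}
For every $k$ we have $\dim_HX_k\leq H_k/(k\log(1/\lambda))$.
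\end{lemma}

\begin{proof}
Let $\epsilon>0$ and let $\a$ be $k$-simply normal. For $0\leq l<k$, let $\mu_{l,N}$ be the empirical distribution of the $N$ vectors
$$S_{a_{l+ik+1}\cdots a_{l+ik+k}}(0),\qquad 0\leq i<N.$$
As $N\to\infty$, the average of the $\mu_{l,N}$ over $l$ tends to a distribution of entropy $H_k$. By concavity, for each large $N$ some $\mu_{l,N}$ has entropy at most $H_k+\epsilon$.

Over a fixed finite alphabet, the number of sequences of length $N$ with empirical entropy at most $H_k+\epsilon$ is at most $N^{O(1)}e^{N(H_k+\epsilon)}$. The $N$ vectors above, together with $a_1\cdots a_l$, determine the map $S_{a_1\cdots a_{l+Nk}}$. Hence $X_k\subset\liminf_NE_N$, where $E_N$ is a union of at most $N^{O(1)}e^{N(H_k+\epsilon)}$ sets of diameter at most $\Delta\lambda^{kN}$. The lemma follows.
\end{proof}

The second lemma uses the entropy of Gaussian smoothings, as in \cite{BV}.

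\begin{lemma}\label{nearlyfull}
If $p_0,\ldots,p_n$ affinely span $\R^m$, then $\dim\nu_\lambda\to m$ as $\lambda\to1$.
\end{lemma}

\begin{proof}
Let $Y$ have law $\nu_\lambda$, normalised by an affine map to have mean zero and identity covariance. Let $G$ be an independent standard Gaussian, and put $g(r):=\Ent(Y+rG)$, where $\Ent$ is differential entropy. Then $g$ is increasing, and $g(r)=H(Y;r)+m\log r+O(1)$.

For independent $A,B,C$ we have the submodularity inequality
$$\Ent(A+B+C)-\Ent(A+B)\leq\Ent(A+C)-\Ent(A).$$
Since $Y$ is the sum of a copy of $\lambda Y$ and an independent vector, this gives $g(2\lambda r)-g(\lambda r)\leq g(2r)-g(r)$. Fix $r_0>0$ and let $\lambda\geq1/2$. It follows that $g(2r)-g(r)\leq g(2r_0)-g(r_0/2)$ for all $r\leq r_0$. Summing over dyadic $r$ we obtain
\begin{equation}\label{deficit}
(m-\dim\nu_\lambda)\log2\leq g(2r_0)-g(r_0/2).
\end{equation}

As $\lambda\to1$, the central limit theorem shows that $Y$ tends in law to a standard Gaussian. For fixed $r$, the densities of $Y+rG$ are uniformly bounded and converge pointwise. Fatou's lemma and the maximality of Gaussian entropy then give $g(r)\to\frac m2\log(2\pi e(1+r^2))$. So the limit of the right hand side of \eqref{deficit} is at most $\frac m2\log(1+4r_0^2)$. Now let $r_0\to0$.
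\end{proof}

\section{Universal codings}\label{uni}

Here the ratios may be unequal. We follow the strategy of \cite{BK,EK}, with two changes. We lift to a simplex of higher dimension, and we obtain a homogeneous subsystem by exchanging the order of maps.

\begin{proposition}\label{dense}
Suppose that every $\lambda_i\geq\lambda_*$. For any $x\in\inte(X)$ and any non-empty open $O\subset\inte(X)$, there is a word $w$ with $T_w(x)\in O$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Lifting.} By Steinitz's theorem \cite{DGK}, $x$ is interior to the convex hull of at most $2d$ points of $F$. Call them $p_0,\ldots,p_m$. Note that $1-\lambda_i\leq1/(1000m^2)$. Define a surjective affine map $\Pi:\R^m\to\R^d$ by
$$\Pi(u):=p_0+\sum_{i=1}^m(1-\lambda_i)u_i(p_i-p_0).$$
Then $S_i\circ\Pi=\Pi\circ\tilde S_i$, where $\tilde S_0(u):=\lambda_0u$ and $\tilde S_i(u):=\lambda_iu+\e_i$ for $1\leq i\leq m$. Put $\ell(u):=1-\sum_{i=1}^m(1-\lambda_i)u_i$. The point $x$ is the image of some $u$ in the open simplex
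$$\Sigma:=\{u:\ell(u)>0\text{ and all }u_i>0\}.$$

\textbf{Step 2. A product subsystem.} Let $R_0$ be a power of $\tilde S_0$ whose ratio $\sigma$ satisfies $1/(40m)\leq1-\sigma\leq1/(20m)$. For $i\geq1$ let $R_i:=\tilde S_i^{5m}$. Consider the $2^m$ maps $G_1\circ\cdots\circ G_m$ with $G_i\in\{R_iR_0,R_0R_i\}$. They are the maps
\begin{equation}\label{product}
u\mapsto\Lambda u+\sum_{i=1}^mc_i\e_i,\qquad c_i\in\{\gamma_i,\sigma\gamma_i\},
\end{equation}
where $\Lambda=\sigma^m\prod_{i=1}^m\lambda_i^{5m}$ and $5m\Lambda\leq\gamma_i\leq5m$. We have $1/41\leq1-\Lambda\leq0.055$, so $r_i:=\gamma_i/(1-\Lambda)$ lies in $[85m,205m]$. The open box $P:=\prod_i(\sigma r_i,r_i)$ therefore has sides longer than $1$, and
\begin{equation}\label{small}
\sum_{i=1}^m(1-\lambda_i)r_i\leq0.205<\sigma.
\end{equation}
In particular $P\subset\Sigma$.

\textbf{Step 3. Reaching the box.} Apply the following rule to $u$ repeatedly. If $u_i\geq r_i$ for some $i$, apply $\tilde S_i^{-1}$ for one such $i$. Otherwise apply $R_0^{-1}$. The first move preserves $\Sigma$ and divides $\ell(u)$ by $\lambda_i$. The second preserves $\Sigma$ by \eqref{small}. As $\ell\leq1$ on $\Sigma$, the second move occurs infinitely often.

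The coordinate $u_i$ grows geometrically while it is below $r_i$. Once it exceeds $r_i-1$, it does so forever. Hence, just before any sufficiently late move of the second type, we have $r_i-1<u_i<r_i$ for all $i$. At this moment $u\in P$.

\textbf{Step 4. Density in the box.} Let $q:=1/\Lambda$, so that $q^2<1.32$. After an affine change in each coordinate, $P$ becomes $(0,\frac1{q-1})^m$. The inverses of the maps \eqref{product} act on each coordinate by $t\mapsto qt$ or $t\mapsto qt-1$, and the choices in different coordinates are independent.

Fix $t\in(0,\frac1{q-1})$ and a non-empty open interval $I\subset(0,\frac1{q-1})$. Applying $t\mapsto qt-1$ as long as $qt>1$, we reach some $t'\in(0,1/q]$. By Theorem \ref{feng}, for every large $N$ there is $z\in Z(q)$ with $q^Nt'-z\in I$. Since $z<q^N$, it involves only the powers $q^0,\ldots,q^{N-1}$. Thus $t$ can be sent into $I$ in any sufficiently large number of steps. Doing this in all coordinates at once, we can send $u$ into any non-empty open subset of $P$.

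It follows that $x$ can be sent into any non-empty open subset of $\Pi(P)$, which is itself open. Choose $v$ with $S_v(X)\subset\Pi(P)$, send $x$ into $S_v(O)$, and apply $T_v$.
\end{proof}

\section{Normal codings}\label{normal}

In this section $\Phi$ is homogeneous and $\lambda\geq\lambda_*$. Partition $\N$ into the progressions
$$A_i:=\{j\equiv i\bmod3\}\quad(i=1,2),\qquad B_l:=\{j\equiv3l\bmod21\}\quad(1\leq l\leq7),$$
and group them as
$$J_1:=A_1\cup B_1\cup B_2\cup B_3,\qquad J_2:=A_2\cup B_4\cup B_5\cup B_6,\qquad J_3:=B_7.$$
Put $\rho:=\lambda^{21}$. Then $\rho\geq d/(d+1)$ and $1/\rho<1.32$.

We call a random sequence $\a\in\D^{\N}$ a \emph{$k$-model} if it has the following properties.
\begin{itemize}
\item Its digits are independent, and $a_j$ is uniform on $\D$ whenever $3\mid j$.
\item The vectors $\pi_{A_1}(\a)$ and $\pi_{A_2}(\a)$ are full.
\item It is almost surely $k$-simply normal.
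\end{itemize}

\subsection{From full dimension to the uniform distribution}

\begin{lemma}\label{coupling}
Let $\a$ be a $k$-model and let $\eta>0$. There exists $s>0$ such that, for $i=1,2$, the restriction $\a|_{J_i}$ can be coupled with a random $\ta\in\D^{J_i}$ satisfying the following.
\begin{enumerate}
\item $\pi_{J_i}(\ta)$ is uniformly distributed on a translate of $[0,s]^d$.
\item $\limsup_{N\to\infty}\frac1N\E\,\#\{j\in J_i:j\leq N,\ \tilde a_j\neq a_j\}\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s=b^{-t_0}$, where $b$ is any sufficiently large integer and $t_0$ is sufficiently large in terms of $b$. It is therefore enough to treat $i=1$. Implied constants do not depend on $b$ unless stated otherwise.

\textbf{Step 1. Windows for corrections.} The system with fixed points $F$ and ratio $\rho$ also has attractor $X=\conv(F)$. Denote its coding map by $\pi^\rho$. Choose a word $v$ and $\kappa>0$ such that $\pi^\rho(\mathbf c)+y\in X$ whenever $\mathbf c$ begins with $v$ and $|y|\leq\kappa$.

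Put $\omega_j:=(1-\lambda)\lambda^{j-1}/(1-\rho)$. For $t\geq t_0$ let $l(t)\in\{1,2,3\}$ be congruent to $t$ modulo $3$, and define the window
$$W_t:=\Big\{j\in B_{l(t)}:\frac{b^{-t-2}}{\Delta}<\omega_j\leq\frac{b^{-t}}{\kappa\rho}\Big\}.$$
For $b$ and $t_0$ large, the windows are pairwise disjoint and $|v|\leq\#W_t=O(\log b)$. We claim the following.
\begin{quote}
$(*)$ If the digits on $W_t$ begin with $v$, and $|y|\leq b^{-t}$, then these digits can be replaced so that $\pi_{W_t}$ changes by a vector within $b^{-t-2}$ of $y$.
\end{quote}
To see this, let $j=\min W_t$ and $L=\#W_t$, and let $c$ be the word written on $W_t$. Then $\kappa\omega_j>b^{-t}$ and $\Delta\rho^L\omega_j\leq b^{-t-2}$, and
$$\pi_{W_t}=\omega_j\big(\pi^\rho(c0^\infty)-\rho^Lp_0\big).$$
The point $\pi^\rho(c0^\infty)+y/\omega_j$ lies in $X$. Replace $c$ by the first $L$ digits of one of its $\pi^\rho$-codings. This changes $\pi_{W_t}$ by $y+\omega_j\rho^L(p_0-x')$ for some $x'\in X$, which proves $(*)$.

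\textbf{Step 2. The coupling.} First alter $\a|_{J_1}$ by writing $v$ at the start of every window. Then set all other digits up to some large position equal to $0$. Call the result $\a'$, and put $Y:=\pi_{J_1}(\a')$. We take the position so large that the range of $Y$ has diameter less than $b^{-t_0-1}$.

By a cube of level $t$ we mean a half-open $b$-adic cube $Q$ of side $b^{-t}$. Put $Q^+:=Q+[-b^{-t-1},b^{-t-1}]^d$. This is a union of $(b+2)^d$ cubes of level $t+1$, of which $b^d$ are the children of $Q$. We construct increasing $\sigma$-algebras $\F_t$, together with $\F_t$-measurable vectors $z_t$ and cubes $Q_t$ of level $t$, such that
\begin{equation}\label{invariant}
Y+z_t\in Q_t^+.
\end{equation}
Here $Y+z_t$ will be the value of $\pi_{J_1}$ after the corrections made before stage $t$.

Let $\F_{t_0}$ be generated by the digits on $B_1\cup B_2\cup B_3$. Let $z_{t_0}=0$, and let $Q_{t_0}$ be a fixed cube meeting the range of $Y$.

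At stage $t$, let $P_{t+1}$ be the cube of level $t+1$ containing $Y+z_t$. Consider a maximal coupling between the law of $P_{t+1}$ given $\F_t$ and the uniform law on the children of $Q_t$. Draw $Q_{t+1}$ from this coupling, using only $\F_t$, $P_{t+1}$ and fresh randomness. Let $\F_{t+1}$ be generated by $\F_t$, $P_{t+1}$ and $Q_{t+1}$. There are two cases.
\begin{itemize}
\item If $Q_{t+1}=P_{t+1}$, change nothing and put $z_{t+1}=z_t$.
\item Otherwise $Q_{t+1}=P_{t+1}+y$ with $|y|\leq b^{-t}$. Apply $(*)$ to $W_t$, which has not yet been used, and let $z_{t+1}-z_t$ be the resulting change.
\end{itemize}
In both cases \eqref{invariant} holds at $t+1$.

Let $\ta$ be the sequence obtained after all stages. By construction, $Q_t$ is uniform among the cubes of level $t$ in $Q_{t_0}$. Also $Y+z_t\to\pi_{J_1}(\ta)$. Together with \eqref{invariant} this proves (1).

\textbf{Step 3. Corrections are rare.} Given $\F_{t_0}$, the vector $Y$ is a translate of $\pi_{A_1}(\a')$, which is full and independent of $\F_{t_0}$. Given $\F_T$, it is confined by \eqref{invariant} to at most $3^d$ cubes of level $T$. Hence the conditional mutual information satisfies
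$$I(Y;\F_T\mid\F_{t_0})\geq Td\log b-o(T)$$
as $T\to\infty$ with $b$ fixed. Given $\F_t$ and $P_{t+1}$, the cube $Q_{t+1}$ is independent of $Y$. So the chain rule gives
$$I(Y;\F_T\mid\F_{t_0})\leq\sum_{t=t_0}^{T-1}H(P_{t+1}\mid\F_t).$$
Thus the non-negative numbers $\theta_t:=d\log(b+2)-H(P_{t+1}\mid\F_t)$ satisfy
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\theta_t\leq\frac{2d}b.$$

The uniform laws on the subcubes of $Q_t^+$ and of $Q_t$ are at total variation distance at most $2d/b$. The inequalities of Pinsker and Jensen now yield $\PP(P_{t+1}\neq Q_{t+1})\leq\sqrt{\theta_t/2}+2d/b$. Therefore
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\PP(P_{t+1}\neq Q_{t+1})\leq\sqrt{\frac db}+\frac{2d}b.$$

For large $N$, a window $W_t$ meets $[1,N]$ only if $t=O(N/\log b)$. Writing $v$ changes $O(1)$ digits in each window, and a correction changes $O(\log b)$ digits. The upper limit in (2) is therefore $O(1/\log b+b^{-1/2})$. This is less than $\eta$ for large $b$.
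\end{proof}

\subsection{Conditioning on the value of the coding}

\begin{proposition}\label{open}
Suppose a $k$-model exists, and let $\epsilon>0$. Then there is a non-empty open set $O\subset\inte(X)$ such that, for every $x\in O$ and every large $N$, some $w\in\D^N$ satisfies
$$T_w(x)\in X\qquad\text{and}\qquad\disc_k(w)\leq\epsilon.$$
If the uniform Bernoulli sequence is a $k$-model, then we may also ensure that
\begin{equation}\label{mass}
\nu_\lambda\big(B(x,(\Delta+2)\lambda^N)\big)\geq\lambda^{dN}e^{-\epsilon N}
\end{equation}
for all $x\in O$ and all large $N$.
\end{proposition}

\begin{proof}
Let $\a$ be a $k$-model and let $\eta>0$ be small. Define $\ta$ on $J_1$ and $J_2$ by independent applications of Lemma \ref{coupling}. On $J_3$, obtain $\ta$ from $\a$ by setting finitely many initial digits equal to $0$. The three pairs $\Omega_i:=(\a|_{J_i},\ta|_{J_i})$ are independent. Put $U_i:=\pi_{J_i}(\ta)$, so that
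$$\pi(\ta)=U_1+U_2+U_3.$$
The vectors $U_1$ and $U_2$ are uniform on cubes of side $s$, whose centres we call $c_1$ and $c_2$. By fixing enough digits on $J_3$, we arrange that $|U_3-c_3|\leq s/(16d)$ for a constant $c_3$. Let
$$O:=\{x:|x-c_1-c_2-c_3|<s/(16d)\}.$$

Fix $x\in O$. For $0<r<s/(16d)$ consider the event
$$G_r:=\{x-\pi(\ta)\in[-r,r]^d+s\Z^d\},$$
and write $\PP_r:=\PP(\,\cdot\mid G_r)$. Both $U_1$ and $U_2$ are uniform on the torus $\R^d/s\Z^d$. Hence $\PP(G_r)=(2r/s)^d$, and each single $\Omega_i$ has the same law under $\PP_r$ as under $\PP$.

\textbf{Step 1. Late digits are unaffected.} Let $C$ be an event which prescribes at most $2k$ digits of $\a$, all in positions beyond $j$. We claim that
\begin{equation}\label{decorrelation}
\PP_r(C)-\PP(C)\to0\quad\text{as }j\to\infty,
\end{equation}
uniformly in $C$, $r$ and $x$.

Write $C=C_1\cap C_2\cap C_3$, where $C_i$ concerns the digits on $J_i$. For $\xi\in\Z^d$ put
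$$f_i(\xi):=\E\big[1_{C_i}\chi_\xi(U_i)\big],\qquad\text{where }\chi_\xi(y):=e^{-2\pi\sqrt{-1}\langle\xi,y\rangle/s}.$$
For $i=1,2$ these are the Fourier coefficients of a function on the torus with values in $[0,1]$. So $\sum_\xi|f_1(\xi)f_2(\xi)|\leq1$ by Parseval and Cauchy--Schwarz. The image of $1_C\PP$ on the torus under $\pi(\ta)$ therefore has a continuous density, with absolutely summable Fourier coefficients $f_1f_2f_3$. The number $\PP_r(C)$ is the average of this density over a cube, and $\PP(C)$ is its zeroth coefficient. Consequently, for any $R\geq1$,
\begin{equation}\label{fourier}
|\PP_r(C)-\PP(C)|\leq\sum_{0<|\xi|\leq R}|f_1(\xi)|+\sup_{|\xi|>R}|f_3(\xi)|.
\end{equation}

We first bound the supremum. There is $c>0$, depending only on $n$, such that for all real $\alpha_0,\ldots,\alpha_n$ and all $i$,
$$\Big|\frac1{n+1}\sum_{l=0}^ne^{2\pi\sqrt{-1}\alpha_l}\Big|\leq\exp(-c\|\alpha_i-\alpha_0\|^2).$$
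As $F$ lies in no hyperplane, we can choose $i$ with $|\langle\xi,p_i-p_0\rangle|\geq c_F|\xi|$, where $c_F>0$. Let $j_1$ be the first position of $J_3$ whose digit was not fixed, and put $t:=(1-\lambda)\lambda^{j_1-1}\langle\xi,p_i-p_0\rangle/s$. By independence, $f_3(\xi)$ is a product over the positions in $J_3$. Discarding the fixed positions, and the at most $2k$ positions involved in $C_3$, we get
$$|f_3(\xi)|\leq\exp\Big(ck-c\sum_{l\geq0}\|t\rho^l\|^2\Big).$$
By Lemma \ref{salem}, the supremum in \eqref{fourier} tends to zero as $R\to\infty$, uniformly in $C$.

Now fix $\xi\neq0$. We have
$$|f_1(\xi)|\leq\E\,\big|\E[\chi_\xi(U_1)\mid a_j,a_{j+1},\ldots]\big|.$$
By reverse martingale convergence and Kolmogorov's zero--one law, the right hand side tends to $|\E\chi_\xi(U_1)|=0$ as $j\to\infty$. This proves \eqref{decorrelation}.

\textbf{Step 2. Three likely events.} Under $\PP$, the frequency of a given word of length $k$ in $a_1\cdots a_N$ tends to $(n+1)^{-k}$ in $L^2$. By \eqref{decorrelation}, passing to $\PP_r$ changes the first two moments of this frequency by $o(1)$. So for all large $N$, and all $r$,
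$$\PP_r\big(\disc_k(a_1\cdots a_N)\leq\eta\big)\geq7/8.$$
Since each $\Omega_i$ keeps its law, Lemma \ref{coupling} and Markov's inequality give, again for all large $N$ and all $r$,
$$\PP_r\big(\#\{j\leq N:\tilde a_j\neq a_j\}\leq24\eta N\big)\geq7/8.$$
Finally, the event $|U_1-c_1|\leq s/2-s/(4d)$ has $\PP_r$-probability $(1-\frac1{2d})^d\geq1/2$. On this event $|x-\pi(\ta)|\leq s-s/(8d)<s-r$, and then $G_r$ forces $|x-\pi(\ta)|\leq r$.

Let $E_{r,N}$ be the intersection of these three events with $G_r$. Then $\PP_r(E_{r,N})\geq1/4$, and on $E_{r,N}$ we have
$$|x-\pi(\ta)|\leq r\qquad\text{and}\qquad\disc_k(\tilde a_1\cdots\tilde a_N)\leq(1+48k)\eta.$$
Keep $N$ fixed and let $r\to0$. By compactness of $\D^{\N}$, the point $x$ has a coding whose first $N$ digits obey the same bound. For small $\eta$ this proves the first assertion. It also shows that the open set $O$ lies in $X$.

\textbf{Step 3. Counting.} Let $\a$ be the uniform Bernoulli sequence, and take $r=\lambda^N$. Then $\PP(E_{r,N})\geq\frac14(2\lambda^N/s)^d$. So the word $a_1\cdots a_N$ takes at least $\frac14(2\lambda^N/s)^d(n+1)^N$ values on $E_{r,N}$.

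If $\eta$ is small, a Hamming ball of radius $24\eta N$ in $\D^N$ has at most $e^{\epsilon N/2}$ elements. Hence for large $N$ the word $w=\tilde a_1\cdots\tilde a_N$ takes at least $\lambda^{dN}e^{-\epsilon N}(n+1)^N$ values on $E_{r,N}$. Each of them satisfies $S_w(X)\subset B(x,(\Delta+2)\lambda^N)$, and \eqref{mass} follows.
\end{proof}

\subsection{Concatenation}

\begin{proposition}\label{models}
If a $k$-model exists for every $k$, then $X_{nor}=\inte(X)$.
\end{proposition}

\begin{proof}
Choose a word $u$ with $K:=S_u(X)\subset\inte(X)$. A normal sequence contains $u$, so $X_{nor}\subset\inte(X)$.

Let $x\in\inte(X)$. By Proposition \ref{dense} we can send $x$ into any of the open sets given by Proposition \ref{open}. A diagonal argument then produces words $w_l$ such that $|w_l|\to\infty$, $T_{w_l}(x)\in X$, and $\disc_k(w_l)\to0$ for every $k$.

For large $l$ write $w_l=w_l'\,uu\,w_l''$, using the last occurrence of $uu$. No subword of $w_l''$ contains $uu$. So for each $k$, the upper limit of $|w_l''|/|w_l|$ is at most the proportion of words in $\D^k$ avoiding $uu$. This proportion tends to zero with $k$. Hence $|w_l'|/|w_l|\to1$, and $\disc_k(w_l')\to0$ for every $k$. Moreover,
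$$T_{w_l'}(x)\in S_{uu}(X)\subset\inte(K).$$

The condition $T_w(x)\in\inte(K)$ is open in $x$, and $K$ is compact. So for each $k$ there is a finite set $\mathcal W_k$ of words, each with $|w|\geq k^2$ and $\disc_k(w)\leq1/k$, such that every point of $K$ is mapped into $K$ by $T_w$ for some $w\in\mathcal W_k$.

Now send $x$ into $K$, and keep it there using words from $\mathcal W_1$, then from $\mathcal W_2$, and so on. Use $\mathcal W_k$ at least once, and continue with it until the total length exceeds $k$ times the length of every word in $\mathcal W_{k+1}$. The concatenation is a coding of $x$. The lengths of its constituent words tend to infinity, and their values of $\disc_k$ tend to zero for each $k$. Each word is negligibly short compared with what precedes it. The coding is therefore normal.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{counter}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
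Let $\a$ be the uniform Bernoulli sequence. The laws of $\pi_{A_1}(\a)$ and $\pi_{A_2}(\a)$ are dilates of $\nu_{\lambda^3}$, so $\a$ is a $k$-model for every $k$. Proposition \ref{models} gives $X_{nor}=\inte(X)$.

Let $x\in\inte(X)$ and $\epsilon>0$. By Proposition \ref{dense}, we have $x=S_w(y)$ for a word $w$ and a point $y$ at which \eqref{mass} holds for all large $N$. Since $\nu_\lambda\geq(n+1)^{-|w|}S_w\nu_\lambda$, the left hand side of \eqref{local} is at most $d+\epsilon/\log(1/\lambda)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Clearly (1) implies (2). If (2) holds, then for $\lambda$ near $1$ Lemma \ref{upper} gives $H_k\geq k\log(1/\lambda)$ for all $k$. So (3) follows from Theorem \ref{overlaps}. Finally, (3) implies (1) by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unconditional}]
(1) After an affine change of coordinates, $F$ contains $0$, $1$ and a transcendental number $\tau$. By Theorems \ref{equivalence} and \ref{overlaps}, it suffices to show that $h\geq\log(1/\lambda)$ for all $\lambda$ near $1$.

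Suppose that $\lambda$ is transcendental. Condition on the set of positions $j\leq k$ with $p_{a_j}\in\{0,1\}$, and on the digits in all other positions. The sum $\sum_{j\leq k}\lambda^{j-1}p_{a_j}$ then determines the remaining digits. Hence $h\geq2\log2/(n+1)$, which suffices.

Suppose that $\lambda$ is algebraic. Fix, independently of $\lambda$, a map $L:\R\to\R^2$ which is linear over the field of real algebraic numbers and satisfies $L(1)=\e_1$ and $L(\tau)=\e_2$. Let $\nu'_\lambda$ be the planar measure defined by the points $L(p_0),\ldots,L(p_n)$. The sum $\sum_{j\leq k}\lambda^{j-1}p_{a_j}$ determines its image $\sum_{j\leq k}\lambda^{j-1}L(p_{a_j})$. Therefore
$$H_k\geq k\log(1/\lambda)\dim\nu'_\lambda-o(k).$$
By Lemma \ref{nearlyfull}, $\dim\nu'_\lambda>1$ for all $\lambda$ near $1$. This proves (1).

(2) We first treat algebraic $\lambda$. Let $F_0:=\{0,\e_1,\ldots,\e_n\}\subset\R^n$. As $n>d$, Lemma \ref{nearlyfull} gives $\dim\nu_{F_0,\lambda^3}\geq d$ for all $\lambda$ above a threshold depending only on $n$. The measure $\nu_{F,\lambda^3}$ is a translate of the image of $\nu_{F_0,\lambda^3}$ under the linear map $\e_i\mapsto p_i-p_0$. Apply Theorem \ref{projection} to each of the countably many algebraic $\lambda$ above the threshold. For almost every $F$ we obtain $\dim\nu_{F,\lambda^3}=d$ for all of them at once, and Theorem \ref{main} applies.

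Now let $\lambda\geq\lambda_*$ be transcendental, and let $F$ be arbitrary. Let $\mathcal A$ be the collection of two-element subsets of $\D$, put $M:=\#\mathcal A$, and assume $\lambda^{3M}\geq1/2$. By Proposition \ref{models} it suffices to construct a $k$-model for each $k$.

Take a periodic $k$-simply normal sequence $((C_{3i+1},C_{3i+2}))_{i\geq0}$ over the alphabet $\mathcal A^2$, and let $T$ be its period. One may use a de Bruijn sequence, or the Champernowne words of \cite[Section 2]{BK}. Put $C_j:=\D$ when $3\mid j$. Choose the digits $a_j$ independently, with $a_j$ uniform on $C_j$. A uniform element of a uniformly chosen pair is uniform on $\D$. So the expected frequency of each word of length $k$ is $(n+1)^{-k}$, and by the strong law $\a$ is almost surely $k$-simply normal.

We may assume that $p_1-p_0,\ldots,p_d-p_0$ are linearly independent. Fix $i\in\{1,2\}$, and for $1\leq l\leq d$ put
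$$V_l:=(1-\lambda)\sum_{j\in A_i,\ C_j=\{0,l\}}\lambda^{j-1}1_{\{a_j=l\}}.$$
The law of $V_l$ is the natural measure of a homogeneous system of $2^{T/M}$ maps with ratio $\lambda^{3T}$. As $\lambda$ is transcendental, its Garsia entropy is $(T/M)\log2\geq3T\log(1/\lambda)$. By Theorem \ref{overlaps} it has dimension one. The $V_l$ are independent, so $\sum_lV_l(p_l-p_0)$ is full. The vector $\pi_{A_i}(\a)$ is obtained from this one by adding an independent vector, so it is full too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $x\in\inte(X)$ and let $v$ be a word. Proposition \ref{dense}, with $O=S_v(\inte(X))$, gives a word $w$ such that $T_{wv}(x)\in\inte(X)$. Repeating this for all words $v$ in turn produces a universal coding. Conversely, a universal coding contains a word $u$ with $S_u(X)\subset\inte(X)$, so it codes an interior point.

A boundary point of $X=\conv(F)$ lies in a supporting hyperplane, and its codings use only digits whose fixed points lie in that hyperplane. So $X_k\subset\inte(X)$. By Proposition \ref{dense}, it remains to show that $X_k$ has non-empty interior.

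Assume that $p_0=0$ and that $p_1,\ldots,p_d$ are linearly independent. The words $u_i:=i0^{k-1}$ spell closed walks at the vertex $0^{k-1}$ of the de Bruijn graph with edge set $\D^k$. Take $2dk+1$ copies of each edge. Removing the walk $u_0u_1u_0u_2\cdots u_0u_d$ leaves a connected balanced graph. Hence this walk extends to an Eulerian circuit, spelled by a word $W$ of length $(2dk+1)(n+1)^k$.

Replacing any of the $d$ initial pairs $u_0u_i$ by $u_iu_0$ gives $2^d$ Eulerian circuits. All their infinite concatenations are $k$-simply normal. The $i$th replacement changes $S_W$ by a translation, which is a fixed non-zero multiple of $p_i$. If every $\lambda_i\geq2^{-1/|W|}$, these $2^d$ maps have a common ratio of at least $1/2$. Their attractor is then a non-degenerate parallelepiped contained in $X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $p_1,\ldots,p_n$ be distinct points which affinely span the hyperplane $x_d=0$, and let $p_0=\e_d$. Then $X=\conv(F)$ has non-empty interior. The last coordinate defines a system on the line with fixed points $1,0,\ldots,0$. For this system
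$$H_1=\log(n+1)-\frac n{n+1}\log n,$$
which is less than $\log(1/\lambda)$ when $n$ is large. By Lemma \ref{upper}, the projection of $X_1$ to the last coordinate has dimension less than one. So $X_1$ is Lebesgue null, and it contains every $X_k$.
\end{proof}

\section{Final discussion}\label{final}

Our theorems supply explicit systems of the kind requested in \cite{BK}.

\begin{example}
Let $F=\{0,1,e\}^d$, where $e$ is Euler's number. The measure $\nu_\lambda$ is a product of $d$ measures on the line. By the proof of Theorem \ref{unconditional}(1), each has dimension one for all $\lambda$ near $1$. So for all $\lambda$ near $1$, every point of $(0,e)^d$ has a normal coding and satisfies \eqref{local}.
\end{example}

\begin{example}
Let $q\in(1,1.00025]$ be rational or transcendental. Then $q^3$ is not a root of a non-zero polynomial with coefficients in $\{0,\pm1\}$, so the Bernoulli convolution with parameter $q^{-3}$ has dimension one. By Theorem \ref{main}, every $x\in(0,\frac1{q-1})$ equals $\sum_{j\geq1}a_jq^{-j}$ for some normal $\a\in\{0,1\}^{\N}$. No separation condition on the transcendental number $q$ is required.
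\end{example}

Baker and Kong also asked whether the best threshold for $k$-simply normal codings on the line tends to zero with $k$. By Theorem \ref{equivalence}, for two maps it does so if and only if there are Bernoulli convolutions of dimension less than one with parameters arbitrarily close to $1$.

We end with three questions which our methods leave open.
\begin{itemize}
\item Can $\nu_{\lambda^3}$ be replaced by $\nu_\lambda$ in Theorem \ref{main}? On the line this would give a criterion for each individual $\lambda\geq\lambda_*$.
\item Does Theorem \ref{main} have an analogue for unequal ratios? Proposition \ref{dense} is available, but the sums over different residue classes are no longer independent.
\item Is there an analogue of Proposition \ref{dense} for similarities whose orthogonal parts generate a free group? Exchanging two maps then no longer produces a translation.
\end{itemize}

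\begin{thebibliography}{99}

\bibitem{Bak1} S. Baker, \emph{The growth rate and dimension theory of beta-expansions}, Fund. Math. 219 (2012).

\bibitem{Bak2} S. Baker, \emph{Digit frequencies and self-affine sets with non-empty interior}, arXiv:1701.06773.

\bibitem{BK2} S. Baker and D. Kong, \emph{Numbers with simply normal $\beta$-expansions}, Math. Proc. Cambridge Philos. Soc. 167 (2019).

\bibitem{BK} S. Baker and D. Kong, \emph{On the complexity of the set of codings for self-similar sets and a variation on the construction of Champernowne}, arXiv:1810.07083.

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. 140 (2020).

\bibitem{DGK} L. Danzer, B. Gr\"unbaum and V. Klee, \emph{Helly's theorem and its relatives}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963.

\bibitem{EK} P. Erd\H{o}s and V. Komornik, \emph{Developments in non-integer bases}, Acta Math. Hungar. 79 (1998).

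\bibitem{Feng} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. 18 (2016).

\bibitem{FH} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{FS} D.-J. Feng and N. Sidorov, \emph{Growth rate for beta-expansions}, Monatsh. Math. 162 (2011).

\bibitem{Gar} A. M. Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. 13 (1963).

\bibitem{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{How projections affect the dimension spectrum of fractal measures}, Nonlinearity 10 (1997).

\bibitem{KK} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{Mar} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986).

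\bibitem{OAI} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), github.com/openai/math.

\bibitem{Sal} R. Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, Boston, 1963.

\bibitem{Shm} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014).

\bibitem{Sid} N. Sidorov, \emph{Universal $\beta$-expansions}, Period. Math. Hungar. 47 (2003).

\bibitem{Sie} C. L. Siegel, \emph{Algebraic integers whose conjugates lie in the unit circle}, Duke Math. J. 11 (1944).

\bibitem{Var} P. P. Varj\'u, \emph{On the dimension of Bernoulli convolutions for all transcendental parameters}, Ann. of Math. 189 (2019).

\end{thebibliography}

\end{document}
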